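\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hs}{\mathcal{H}}

\title[Minimality of focal varieties]{Minimality of focal varieties from a cubic Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge and Tang proved that the focal varieties of an isoparametric function on a complete Riemannian manifold are minimal, and that they have constant principal curvatures whenever the regular level sets do. We derive both theorems from the third order Taylor polynomial of the function at a single focal point. The argument uses neither tubes nor the curvature tensor. It includes a proof that the focal varieties are smooth, so Wang's structure theorem is not needed, and neither is completeness.
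\end{abstract}

\section{Introduction}

Throughout, $N$ is a connected $n$-dimensional Riemannian manifold without boundary. Following Wang \cite{Wa87}, we call a non-constant smooth function $f:N\to\mathbb{R}$ \emph{isoparametric} if
\begin{align}
|\nabla f|^2&=b(f),\label{iso1}\\
\Delta f&=a(f),\label{iso2}
\end{align}
for some functions $a,b$ on the interval $f(N)$, with $b$ of class $C^2$.\footnote{It is customary to assume that $b$ is smooth and $a$ is continuous. No regularity of $a$ is used here.} The regular level sets $M_\tau=f^{-1}(\tau)$ are the \emph{isoparametric hypersurfaces} of $f$. The sets $M_-$ and $M_+$ on which $f$ attains its minimum and its maximum, when they are non-empty, are its \emph{focal varieties}.

For complete $N$, Wang showed that $M_\pm$ are smooth submanifolds and that the regular level sets are tubes around them. He also stated, without proof, that $M_\pm$ are minimal. This was proved by Ge and Tang \cite[Theorem 1.1]{GT14}. The purpose of this note is to give an elementary proof of their theorem, in the following form.

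\begin{thm}\label{minimal}
Let $f$ be an isoparametric function on $N$, which need not be complete. Then each focal variety of $f$ is a smooth embedded minimal submanifold.
\end{thm}

The same computation gives their second theorem \cite[Theorem 1.2]{GT14}.

\begin{thm}\label{austere}
Assume in addition that the principal curvatures of each regular level set $M_\tau$ with respect to $\nabla f/|\nabla f|$, counted with multiplicity, depend only on $\tau$. Then on each focal variety the eigenvalues of the shape operator are the same at all points and in all unit normal directions.
\end{thm}

Reversing the normal shows that these eigenvalues are symmetric about $0$, so in this case $M_\pm$ are \emph{austere} \cite{HL82}.

For spheres these results go back to Nomizu \cite{No73} and M\"unzner \cite{Mu80}. The proof in \cite{GT14} starts from Wang's structure theorem and expands in turn the metric, the connection and the shape operator of a tube in Fermi coordinates. As explained there, the compact case of Theorem \ref{minimal} also follows from Wang's theorem and the work of Mazzeo and Pacard \cite{MP05}. The shortest argument we have seen is that of Savo \cite[\S4.5]{Sa18}. It starts from a smooth tube and reads off minimality from an expansion of the volume density, which is stated there without proof. Ge and Tang also point to a proof in unpublished notes of Ni \cite{Ni97}, and to work of Miyaoka \cite{Mi13}. We have not been able to consult these two sources and cannot exclude an overlap with them.

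We expand $f$ itself, in ordinary normal coordinates at one focal point. To the order that matters, \eqref{iso1} is then a Euclidean equation, and Euler's identity solves it. After a normalization,
\[
f(x,y)=\tfrac12|y|^2-\tfrac12\,T_yx\cdot x+\text{terms of order at least }4,
\]
where $T_y$ turns out to be the shape operator of the focal variety. Thus $\Delta f$ has linear part $-\tr T_y$, and this must vanish because $\Delta f$ is a function of $f$. Apart from the basic properties of normal coordinates, we use only Taylor's formula and the implicit function theorem.

Several ingredients have precedents. Ozeki and Takeuchi \cite{OT75} expanded quartic Cartan--M\"unzner polynomials at a focal point, and the second fundamental form appears among their coefficients. That the third derivatives of the squared distance to a submanifold of $\mathbb{R}^n$ encode its mean curvature and second fundamental form is an idea of De Giorgi, developed in \cite{AS96,AM98}; see also \cite{BMN07}. The non-vanishing of $b'$ at a focal value and the form of the Hessian on a focal variety are due to Wang \cite{Wa87}. Our proof of smoothness is an easy instance of the mechanism by which Rebjock and Boumal \cite{RB23} derive the Morse--Bott property from the Polyak--\L ojasiewicz inequality: near a minimum, the gradient aligns with the image of the Hessian. Finally, the comparison of opposite normal directions is classical and is also the last step in \cite{GT14}. No result of these papers is assumed below.

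\section{The expansion at a focal point}\label{expansion}

This section uses only \eqref{iso1}. Let $P$ be a focal variety. Replacing $f$ by $\pm f+\mathrm{const}$, we may assume that $f\geq0$ and $P=f^{-1}(0)$. Points of $P$ are critical, so $b(0)=0$, and $b'(0)\geq 0$ because $b\geq0$.

In fact $b'(0)>0$. Otherwise $|\nabla f|\leq Cf$ near any $p\in P$. Then $e^{-Ct}f$ is non-increasing along short unit speed geodesics issuing from $p$, so $f$ vanishes near $p$. Hence $P$ is open and closed, and $f$ is constant, a contradiction.

Multiplying $f$ by a positive constant, we arrange that $b'(0)=2$. These normalizations preserve the hypotheses of both theorems. Let $\Hs X=\nabla_X\nabla f$ be the Hessian operator. Equation \eqref{iso1} and its derivative give
\begin{equation}\label{basic}
|\nabla f|^2=2f+O(f^2),\qquad \Hs\,\nabla f=\tfrac12b'(f)\,\nabla f.
\end{equation}

Fix $p\in P$ and normal coordinates $z$ centered at $p$. We write $D$, $|\cdot|$ and a dot for the Euclidean derivative, norm and inner product in these coordinates. The metric coefficients are $\delta_{\alpha\beta}+O(|z|^2)$, the Christoffel symbols are $O(|z|)$, and $f=O(|z|^2)$, $Df=O(|z|)$. Therefore the first equation in \eqref{basic} and the matrix of $\Hs$ take the form
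\begin{equation}\label{flat}
|Df|^2=2f+O(|z|^4),\qquad \Hs=D^2f+O(|z|^2).
\end{equation}

\begin{lem}\label{taylor}
After an orthogonal change of the coordinates, we can write $z=(x,y)\in\mathbb{R}^m\times\mathbb{R}^k$ so that
\begin{equation}\label{cubic}
f=\tfrac12|y|^2-\tfrac12\,T_yx\cdot x+O(|z|^4),
\end{equation}
where $T_y$ is a symmetric $m\times m$ matrix depending linearly on $y$.
\end{lem}

\begin{proof}
Write $f=\frac12Az\cdot z+q(z)+O(|z|^4)$, where $A=\Hs_p$ is symmetric and $q$ is a homogeneous cubic. The terms of degree two and three in the first equation of \eqref{flat} are
\[
|Az|^2=Az\cdot z,\qquad Az\cdot Dq=q.
\]
The first identity says that $A$ is an orthogonal projection, so we may take $A(x,y)=(0,y)$. The second then reads $y\cdot D_yq=q$. The operator $y\cdot D_y$ multiplies each monomial by its degree in $y$. Hence $q$ is linear in $y$, and so quadratic in $x$.
\end{proof}

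Since $f$ is smooth, the remainder in \eqref{cubic} has first derivatives $O(|z|^3)$ and second derivatives $O(|z|^2)$.

\begin{lem}\label{shape}
Near $p$, the set $P$ is a smooth embedded submanifold with tangent space $\{y=0\}$ at $p$. Its shape operator at $p$ in the normal direction $v\in\mathbb{R}^k$, defined by the bilinear form $\langle\nabla_XY,v\rangle$, is $T_v$.
\end{lem}

\begin{proof}
We have $D_yf=y+O(|z|^2)$. By the implicit function theorem, the equation $D_yf=0$ defines near $p$ a smooth graph $\Sigma=\{y=\varphi(x)\}$ with $\varphi(0)=0$. As $P$ consists of critical points, $P\subset\Sigma$ near $p$.

Conversely, we claim that $\nabla f=0$ on $\Sigma$ near $p$. If not, the unit vectors $\nabla f/|\nabla f|$ converge, along some sequence of points of $\Sigma$ tending to $p$, to a unit vector $w$ at $p$. On $\Sigma$ the gradient is orthogonal to every $\partial/\partial y_j$, so $Aw=0$. But the second equation in \eqref{basic} gives $Aw=w$ in the limit, a contradiction. Thus $f$ is constant on $\Sigma$ near $p$, and $P=\Sigma$ there.

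Differentiating \eqref{cubic} in the direction $v$ and restricting to $\Sigma$, we get
\[
\varphi(x)\cdot v=\tfrac12\,T_vx\cdot x+O(|x|^3).
\]
So $D\varphi(0)=0$. Since the Christoffel symbols vanish at $p$, the second fundamental form of the graph at $p$ is $D^2\varphi(0)$, whose $v$-component is $T_v$.
\end{proof}

Now insert \eqref{cubic} into the second equation of \eqref{flat} and set $x=0$. The mixed derivatives $D_xD_y$ of the cubic term are linear in $x$, so they drop out, and we obtain the formula from which both theorems follow.

\begin{cor}\label{hessian}
Let $v$ be a unit normal vector of $P$ at $p$, and let $\gamma(t)=(0,tv)$. For small $t$ of either sign, at the point $\gamma(t)$,
\begin{equation}\label{key}
f=\frac{t^2}{2}+O(t^4),\qquad
\Hs=\begin{pmatrix}-tT_v&0\\0&I_k\end{pmatrix}+O(t^2).
\end{equation}
\hfill$\Box$
\end{cor}

\section{Proof of the theorems}

We keep the normalization of Section \ref{expansion}. By Lemma \ref{shape}, $P$ is a smooth embedded submanifold. Its codimension at $p$ is $k=\tr A=\Delta f(p)=a(0)$, so $k$ and $m=n-k$ do not depend on $p$.

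\begin{proof}[Proof of Theorem \ref{minimal}]
Taking the trace in \eqref{key} gives
\[
\Delta f(\gamma(t))=k-t\tr T_v+O(t^2).
\]
Suppose that $\tr T_v\neq0$. Then for small $\varepsilon>0$ we have $\Delta f>k$ on one of the arcs $\gamma((0,\varepsilon])$, $\gamma([-\varepsilon,0))$, and $\Delta f<k$ on the other. By \eqref{key} and the intermediate value theorem, $f$ takes every sufficiently small positive value on both arcs. This contradicts $\Delta f=a(f)$. Hence $\tr T_v=0$ for all $p$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{austere}]
Every small $\tau>0$ is a regular value, since $b(\tau)>0$. Let $\lambda_1(\tau),\dots,\lambda_{n-1}(\tau)$ be the principal curvatures of $M_\tau$. At a point of $M_\tau$, the gradient is an eigenvector of $\Hs$ with eigenvalue $b'(\tau)/2$, by \eqref{basic}. On its orthogonal complement, $\Hs$ is $-|\nabla f|$ times the shape operator of $M_\tau$, so the other eigenvalues are $-\sqrt{b(\tau)}\,\lambda_i(\tau)$. Consequently, for each $s\in\mathbb{R}$,
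\[
\Phi_s(\tau):=\det\bigl(\Hs+s\sqrt{2\tau}\,I_n\bigr)
\]
has the same value at all points of $M_\tau$.

Evaluate it at $\gamma(t)$ with $t>0$, where $\sqrt{2\tau}=t+O(t^3)$. By \eqref{key},
\[
\Hs+s\sqrt{2\tau}\,I_n=
\begin{pmatrix}t(sI_m-T_v)+O(t^2)&O(t^2)\\O(t^2)&I_k+O(t)\end{pmatrix}.
\]
Dividing the first $m$ rows by $t$ and letting $t\to0^+$, we find
\[
\det(sI_m-T_v)=\lim_{\tau\to0^+}\frac{\Phi_s(\tau)}{(2\tau)^{m/2}}.
\]
The right-hand side involves neither $p$ nor $v$. So all the operators $T_v$ have the same characteristic polynomial.
\end{proof}

\begin{rem}
Codimension one, disconnected focal varieties and disconnected level sets need no separate treatment. In codimension one the two arcs in the proof of Theorem \ref{minimal} may lie in different components of $N\setminus P$, but \eqref{iso2} holds on both with the same function $a$.
\end{rem}

\begin{thebibliography}{BMN07}

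\bibitem[AM98]{AM98}
L. Ambrosio and C. Mantegazza, \emph{Curvature and distance function from a manifold}, J. Geom. Anal. \textbf{8} (1998), 723--748.

\bibitem[AS96]{AS96}
L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. \textbf{43} (1996), 693--737.

\bibitem[BMN07]{BMN07}
G. Bellettini, M. Masala and M. Novaga, \emph{A conjecture of De Giorgi on the squared distance function}, J. Convex Anal. \textbf{14} (2007), no.~2.

\bibitem[GT14]{GT14}
J. Q. Ge and Z. Z. Tang, \emph{Geometry of isoparametric hypersurfaces in Riemannian manifolds}, Asian J. Math. \textbf{18} (2014), 117--126; arXiv:1006.2577.

\bibitem[HL82]{HL82}
R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[MP05]{MP05}
R. Mazzeo and F. Pacard, \emph{Foliations by constant mean curvature tubes}, Comm. Anal. Geom. \textbf{13} (2005), 633--670.

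\bibitem[Mi13]{Mi13}
R. Miyaoka, \emph{Transnormal functions on a Riemannian manifold}, Differential Geom. Appl. \textbf{31} (2013), 130--139.

\bibitem[M\"u80]{Mu80}
H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem[Ni97]{Ni97}
L. Ni, \emph{Notes on transnormal functions on Riemannian manifolds}, unpublished, 1997.

\bibitem[No73]{No73}
K. Nomizu, \emph{Some results in E. Cartan's theory of isoparametric families of hypersurfaces}, Bull. Amer. Math. Soc. \textbf{79} (1973), 1184--1189.

\bibitem[OT75]{OT75}
H. Ozeki and M. Takeuchi, \emph{On some types of isoparametric hypersurfaces in spheres I}, T\^ohoku Math. J. \textbf{27} (1975), 515--559.

\bibitem[RB23]{RB23}
Q. Rebjock and N. Boumal, \emph{Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions}, arXiv:2303.00096.

\bibitem[Sa17]{Sa18}
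A. Savo, \emph{Geometric rigidity of constant heat flow}, arXiv:1709.03447.

\bibitem[Wa87]{Wa87}
Q. M. Wang, \emph{Isoparametric functions on Riemannian manifolds. I}, Math. Ann. \textbf{277} (1987), 639--646.

\end{thebibliography}
\end{document}
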